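# Exact convergence conditions for cluster expansions with attractive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For non-negative pair potentials, Jansen and Kolesnikov characterized absolute convergence of the activity expansions of correlation functions by a Kirkwood–Salsburg inequality. If the potential has an attractive part, their condition can miss the radius of convergence by an arbitrarily large factor. We give a weaker condition that is sufficient for every pair potential. For superstable regular potentials it is also necessary for uniform convergence, up to the boundary of the domain. For translation-invariant systems in $\mathbb R^d$ and $\mathbb Z^d$, including the Lennard-Jones gas, it can be replaced by one inequality for a partial sum of the expansion. In finite volume, for every stable potential, absolute convergence is equivalent to the absence of zeros in a polydisc.

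## 1 Introduction

The correlation functions of a classical gas can be expanded in powers of the activity. Penrose [12] and Ruelle (see [15]) proved that these series converge at small activity for stable tempered potentials. Later criteria include that of Kotecký and Preiss [10], its extension to stable potentials [13], and that of Fernández and Procacci [5]. The strongest explicit bound we know for general stable potentials is due to Procacci and Yuhjtman [14], and Neumann [11] has recently treated multi-body lattice interactions. All these conditions are sufficient but in general not necessary. Analyticity along the positive axis, as studied in [6], is a different question from convergence.

Exact conditions are known for repulsive interactions. Scott and Sokal [17] showed that, for repulsive lattice gases, convergence is equivalent to the absence of zeros in a polydisc. Building on [1], Jansen and Kolesnikov [9, Theorem 2.1] showed that the expansions converge whenever a sign-flipped Kirkwood–Salsburg equation has a supersolution, and they proved the converse for non-negative potentials. That converse rests on the alternating signs of the coefficients. Attraction destroys the sign pattern, and Section 4.2 shows that the converse then fails.

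We prove exact conditions that do not use alternating signs.

- Theorem 2.2 gives a sufficient condition, on an arbitrary σ-finite space, that contains the one of [9]. It has a converse for superstable regular potentials.
- Theorem 2.4 treats such potentials in $\mathbb R^d$ and $\mathbb Z^d$. If $\sigma_N$ is the $N$-th partial sum of the absolute one-point expansion, then the common radius of absolute convergence is
$$R=\sup_{N\ge1}\ \sup_{t>0}\ t\,e^{-\gamma_N(1+\sigma_N(t))},$$
where $\gamma_N\to0$ is explicit. Thus convergence at any activity below $R$ can be certified by finitely many cluster integrals.
- Theorem 2.5 extends the zero-free characterization to all stable potentials in finite volume.

To our knowledge, no condition of the first two kinds was previously known to be necessary in the presence of attraction.

The idea is to cut space into cells of finite volume and retain all cancellations inside each cell. Restoring the interaction between cells is the difficulty, because that interaction is not stable by itself. We write the potential as an average of potentials without attraction between cells and of one stable potential, which receives a small weight. Subharmonicity then bounds the true coefficients by those of these potentials, each perturbed by an imaginary term. Imaginary terms do not affect stability, and here they are small on average.

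Several ingredients are borrowed. The supersolution argument is from [1, 9] and the convolution algebra from [15]. Expanding around the clusters of a reference potential is the idea of iterated Mayer expansions [2, 7]. The interpolation is modelled on [3, 19], and averaging over shifted grids is a standard device [8]. Finite-size criteria in other settings go back to [4, 18].

The most complete statement would cover every stable tempered potential in infinite volume. We do not prove it: our converse needs superstability and, for inhomogeneous systems, a bounded one-point expansion. Our constants are also not intended for numerical use.

Section 2 states the results and derives a criterion of Kotecký–Preiss type. Section 3 proves the three theorems. Section 4 contains applications and two counterexamples.

## 2 Main results

### 2.1 General pair potentials

Let $(\mathbb X,\mathcal X,\lambda)$ be a σ-finite measure space. Let $v:\mathbb X^2\to\mathbb R\cup\{\infty\}$ be symmetric and measurable, with positive and negative parts $v^\pm$. An *activity* is a measurable map $z:\mathbb X\to[0,\infty)$. We use $0\cdot\infty=0$ and $e^{-\infty}=0$. Bold letters denote finite tuples of points and $|\mathbf x|$ is the length of $\mathbf x$. Put
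$$z^{\mathbf x}=\prod_i z(x_i),\qquad H(\mathbf x)=\sum_{i<l}v(x_i,x_l),\qquad \int h(\mathbf y)\,D\mathbf y=\sum_{k\ge0}\frac1{k!}\int_{\mathbb X^k}h\,d\lambda^k .$$

We also need complex pair potentials $u:\mathbb X^2\to\mathbb C\cup\{\infty\}$. The weight of a graph on the entries of a tuple is the product of $e^{-u}-1$ over its edges. The Ursell function $\varphi^u(\mathbf x)$ is the total weight of the connected graphs on $\mathbf x$. Let $\psi^u(\mathbf x;\mathbf y)$ be the total weight of the graphs on $(\mathbf x,\mathbf y)$ in which every entry of $\mathbf y$ is joined by a path to $\mathbf x$. In particular $\psi^u(x;\mathbf y)=\varphi^u(x,\mathbf y)$. We omit the superscript when $u=v$.

The activity expansion of the correlation function at $\mathbf x$ is $\int\psi(\mathbf x;\mathbf y)z^{\mathbf x}z^{\mathbf y}D\mathbf y$. As in [9], absolute convergence means finiteness of $\tilde\rho(\mathbf x;z)$, where
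$$\tilde\rho^u(\mathbf x;z)=\int|\psi^u(\mathbf x;\mathbf y)|\,z^{\mathbf x}z^{\mathbf y}\,D\mathbf y .$$

A *cell system* $P$ is either the empty family or a countable measurable partition of $\mathbb X$ into *cells* of finite measure. Let $1_P(x,y)$ be the indicator that $x$ and $y$ lie in a common cell. Put $v^P=1_Pv$, and write $\varphi^P,\psi^P,\tilde\rho^P$ for the associated functions. No edge of $v^P$ joins different cells, so
$$\tilde\rho^P(\mathbf x;z)=\prod_{\Lambda\in P}\tilde\rho(\mathbf x_\Lambda;z1_\Lambda)\quad(P\ne\varnothing),\qquad \tilde\rho^{\varnothing}(\mathbf x;z)=z^{\mathbf x}.\tag{2.1}$$
Here $\mathbf x_\Lambda$ consists of the entries of $\mathbf x$ in $\Lambda$.

A *resolution* is a finite family $(p_j,P_j,g_j)_{0\le j\le m}$ of positive numbers, cell systems, and bounded symmetric measurable functions $g_j:\mathbb X^2\to\mathbb R$, such that
$$\sum_jp_j=1,\qquad \sum_jp_jg_j\equiv1 .$$
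Let $T_0,\dots,T_m\subset[0,1]$ be consecutive open intervals of lengths $p_0,\dots,p_m$, and let $T$ be their union. For $|\tau|<1$ set
$$h_j(\tau)=\int_{T_j}\frac{e^{2\pi i\theta}+\tau}{e^{2\pi i\theta}-\tau}\,d\theta,\qquad G(\tau)=\sum_jh_j(\tau)\,g_j .$$
The functions $h_j$ belong to the Hardy space $H^2$ and satisfy $h_j(0)=p_j$, $\operatorname{Re}h_j\ge0$ and $\sum_jh_j=1$. They extend continuously to $e^{2\pi i\theta}$ for $\theta\in T$, with real part $1_{T_j}(\theta)$. Hence $G(0)=1$, and the boundary value $G_\theta=G(e^{2\pi i\theta})$ has real part $g_j$ on $T_j$.

For $\theta\in T_j$ define
$$w_\theta=(1-1_{P_j})v^+-(G_\theta-1_{P_j})v^-,\qquad u_\theta=v^{P_j}+w_\theta=v^+-G_\theta v^-,$$
and
$$\Gamma_\theta(x;\mathbf y)=\sum_{\pi}\prod_{V\in\pi}\Big(\prod_{i\in V}e^{-w_\theta(x,y_i)}-1\Big)\varphi^{P_j}(\mathbf y_V).\tag{2.2}$$
The sum runs over set partitions of the index set of $\mathbf y$, and $\Gamma_\theta(x;\varnothing)=1$. For an index $s$ of $\mathbf x$, let $\mathbf x'$ be $\mathbf x$ with $x_s$ deleted. The *relative Kirkwood–Salsburg operator* is
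$$(\tilde K^s_\theta\xi)(\mathbf x)=\prod_{i\ne s}\big|e^{-w_\theta(x_s,x_i)}\big|\int|\Gamma_\theta(x_s;\mathbf y)|\,\xi(\mathbf x',\mathbf y)\,D\mathbf y .\tag{2.3}$$

For the converse we use Ruelle's standard hypotheses [16], transferred to a general space. Write $F=1-e^{-v^+}+v^-$.

**Definition 2.1.** The potential $v$ is *superstable and regular* if there are a countable measurable partition $\mathcal Q$ of $\mathbb X$ into sets of finite measure, constants $A>0$ and $B,C\ge0$, and a symmetric function $\omega:\mathcal Q^2\to[0,\infty)$ with the following properties.

1. $H(\mathbf x)\ge A\sum_{\Delta\in\mathcal Q}|\mathbf x_\Delta|^2-B|\mathbf x|$ for all $\mathbf x$.
2. For $x\in\Delta$ and $y\in\Delta'$, both $v^-(x,y)$ and $\int_{\Delta'}F(x,\cdot)\,d\lambda$ are at most $\omega(\Delta,\Delta')$.
3. $\sum_{\Delta'}\omega(\Delta,\Delta')\le C$ for every $\Delta$.

**Theorem 2.2.** *Let $z$ be an activity, and consider the following conditions.*

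*(i) There exist a resolution, a measurable function $b:T\times\mathbb X\to\mathbb R$, and a symmetric measurable function $\xi$ from tuples to $[0,\infty)$ with $\xi(\varnothing)=1$, such that:*

- *for every $x$, the function $\theta\mapsto b_\theta(x)$ is integrable and $\int_Tb_\theta(x)\,d\theta\ge0$;*
- *for every $\theta\in T$ and every non-empty $\mathbf x$ there is an index $s$ with*
$$z(x_s)\,e^{b_\theta(x_s)}\,(\tilde K^s_\theta\xi)(\mathbf x)\le\xi(\mathbf x);\tag{2.4}$$
- *for every $\mathbf x$,*
$$M(\mathbf x):=\sum_jp_j\int|\psi^{P_j}(\mathbf x;\mathbf y)|\,\xi(\mathbf x,\mathbf y)\,D\mathbf y<\infty .$$

*(ii) $\tilde\rho(\mathbf x;z)<\infty$ for every $\mathbf x$.*

*Then the following hold.*

*(a) For every pair potential, (i) implies (ii), and $\tilde\rho(\mathbf x;z)\le M(\mathbf x)$.*

*(b) Let $v$ be superstable and regular. Suppose that (ii) holds and $\sup_{x\in\mathbb X}\tilde\rho(x;z)<\infty$. Then (i) holds for the activity $tz$, for every $t\in(0,1)$. One can take $\xi(\mathbf x)=z^{\mathbf x}$, with $M$ bounded by a finite function that does not depend on $t$.*

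*Remark 2.1.* Take $m=0$, $P_0=\varnothing$, $g_0=1$ and $b=0$. Then $w_\theta=v$, $\Gamma_\theta(x;\mathbf y)=\prod_i(e^{-v(x,y_i)}-1)$ and $M=\xi$. In this case (2.4) is exactly the inequality of [9, Theorem 2.1]. So (a) contains the sufficiency part of that theorem, and by its necessity part, (i) and (ii) are equivalent when $v\ge0$.

*Remark 2.2.* By (a) and monotone convergence, the conclusion of (b) implies (ii) at $z$ itself. The supremum in (b) is automatically finite under (ii) if the potential, measure and activity are translation invariant. Condition (i) reduces an infinite system to finite volumes, and Theorem 2.5 and Lemma 3.4 then deal with those.

The product ansatz for $\xi$ gives a criterion of Kotecký–Preiss type, which charges mainly for the interaction between different cells.

**Corollary 2.3.** *Let $v$ be superstable and regular, and put $D=3e^{2B}(C+2A)$. Let $P_1,\dots,P_m$ be partitions of $\mathbb X$ into finite unions of elements of $\mathcal Q$. Set*
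$$q=\frac1m\sum_{j=1}^m(1-1_{P_j}),\qquad \kappa=\sup_\Delta\sum_{\Delta'}q(\Delta,\Delta')\,\omega(\Delta,\Delta'),$$
*and suppose that $\kappa\le2A\varepsilon$ for some $\varepsilon\in(0,1)$. Let $\hat z$ be an activity such that, for $1\le j\le m$, all $\tilde\rho^{P_j}(\mathbf x;\hat z)$ are finite and $\sup_x\tilde\rho^{P_j}(x;\hat z)\le\chi<\infty$. If*
$$z\,e^{\sqrt\varepsilon\,(2B+D\chi)}\le\hat z,\tag{2.5}$$
*then (i) holds for $z$ with $\xi(\mathbf x)=\hat z^{\mathbf x}$.*

*Proof.* Use the resolution
$$p_0=\varepsilon,\quad P_0=\varnothing,\quad g_0=1+\frac{1-\varepsilon}{\varepsilon}\,q;\qquad p_j=\frac{1-\varepsilon}m,\quad g_j=1_{P_j}\quad(j\ge1).$$
It satisfies $\sum_jp_jg_j=1$. The function $M=\sum_jp_j\tilde\rho^{P_j}(\cdot;\hat z)$ is finite. Also $\tilde\rho^{P_0}(x;\hat z)=\hat z(x)\le\chi$.

*Real parts.* On $T_j$ with $j\ge1$ we have $\operatorname{Re}w_\theta=(1-1_{P_j})v^+\ge0$. On $T_0$ we have
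$$\operatorname{Re}w_\theta=v_*:=v^+-g_0v^-\ge v-qv^-/\varepsilon .$$
The inequality $2nn'\le n^2+n'^2$ gives
$$\sum_{i<l}(qv^-)(x_i,x_l)\le\frac12\sum_{\Delta,\Delta'}(q\omega)(\Delta,\Delta')\,|\mathbf x_\Delta||\mathbf x_{\Delta'}|\le A\varepsilon\sum_\Delta|\mathbf x_\Delta|^2 .$$
By superstability, $\sum_{i<l}v_*(x_i,x_l)\ge-B|\mathbf x|$. Consequently $v_*\ge-2B$, and every non-empty tuple has an index $s$ with $\sum_{i\ne s}v_*(x_s,x_i)\ge-2B$. We select such an index on $T_0$, and any index on the other intervals.

*The operator.* Every block $V$ that contributes to (2.2) satisfies
$$\Big|\prod_{i\in V}e^{-w_\theta(x,y_i)}-1\Big|\le\sum_{i\in V}\big|e^{-w_\theta(x,y_i)}-1\big| .$$
For $j\ge1$ this holds because $|e^{-w_\theta}|\le1$. For $j=0$ only singletons contribute. The exponential formula for sums over set partitions therefore gives
$$\int|\Gamma_\theta(x;\mathbf y)|\,\hat z^{\mathbf y}D\mathbf y\le\exp\int\big|e^{-w_\theta(x,y)}-1\big|\,\tilde\rho^{P_j}(y;\hat z)\,\lambda(dy).$$
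Thus $(\tilde K_\theta^s\xi)(\mathbf x)\le\hat z^{\mathbf x'}e^{a_\theta(x_s)}$, where
$$a_\theta(x)=2B\,1_{T_0}(\theta)+\chi\int\big|e^{-w_\theta(x,y)}-1\big|\,\lambda(dy).$$

*Averaging.* We use $|e^{-w}-1|\le|e^{-\operatorname{Re}w}-1|+|\operatorname{Im}w|$ and $|\operatorname{Im}w_\theta|=|\operatorname{Im}G_\theta|\,v^-$. From $v_*\ge-2B$ we get
$$|e^{-v_*}-1|\le e^{2B}(1+q/\varepsilon)F .$$
In particular $a_\theta(x)$ is finite for every $\theta\in T$. The real parts on $T_1,\dots,T_m$ contribute at most $q(1-e^{-v^+})$ to the integral over $\theta$. For each pair of points, $G-1$ lies in $H^2$ and vanishes at the origin, so
$$\int_T(\operatorname{Im}G_\theta)^2\,d\theta=\int_T(\operatorname{Re}G_\theta-1)^2\,d\theta=\sum_jp_j(g_j-1)^2\le q+q^2/\varepsilon .$$
Together these estimates yield
$$\int_T|e^{-w_\theta}-1|\,d\theta\le\big[e^{2B}(\varepsilon+q)+\sqrt q+q/\sqrt\varepsilon\,\big]F .$$
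For fixed $x$ we have $\int F\,d\lambda\le C$ and $\int qF\,d\lambda\le2A\varepsilon$, hence $\int\sqrt q\,F\,d\lambda\le\sqrt{2AC\varepsilon}$. Therefore
$$\bar a(x):=\int_Ta_\theta(x)\,d\theta\le2B\varepsilon+\chi\sqrt\varepsilon\,\big[e^{2B}(C+2A)+\sqrt{2AC}+2A\big]\le\sqrt\varepsilon\,(2B+D\chi).$$
Take $b_\theta=\bar a-a_\theta$, which has mean zero. The left side of (2.4) is then at most $z(x_s)e^{\bar a(x_s)}\hat z^{\mathbf x'}$. By (2.5), this is at most $\hat z^{\mathbf x}$. ∎

### 2.2 Translation-invariant systems in $\mathbb R^d$ and $\mathbb Z^d$

Let $\mathbb X$ be $\mathbb R^d$ with Lebesgue measure or $\mathbb Z^d$ with counting measure, and let $v(x,y)=v(x-y)$. Let $\mathcal Q$ consist of the unit cubes $\Delta_r=r+[0,1)^d$, $r\in\mathbb Z^d$, intersected with $\mathbb X$. Assume property 1 of Definition 2.1, together with
$$\sum_r\sup_{\Delta_r}v^-<\infty,\qquad \int(1-e^{-v^+})\,d\lambda<\infty .$$
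Properties 2 and 3 then hold with $\omega(\Delta_r,\Delta_{r'})=\omega(r-r')$ and $C=\sum_r\omega(r)$, where
$$\omega(r)=\sup_{Q_r}v^-+\int_{Q_r}F\,d\lambda,\qquad Q_r=\big(r+(-1,1)^d\big)\cap\mathbb X .$$

For a constant activity $t$ we have $\tilde\rho(x;t)=\sum_{k\ge1}\alpha_kt^k$, with
$$\alpha_k=\frac1{(k-1)!}\int_{\mathbb X^{k-1}}|\varphi(0,\mathbf y)|\,\lambda^{k-1}(d\mathbf y).$$
Let $R$ be the radius of convergence of this series, and put $\sigma_N(t)=\sum_{k=1}^N\alpha_kt^k$. Define
$$\varepsilon_L=\frac1L+\frac1{2A}\sum_r\min\Big(1,\frac{|r|_1}L\Big)\omega(r),$$
$$\gamma_N=6e^{2B}(C+2A+1)\min_{L\in\mathbb N:\ \varepsilon_L<1}\Big(\sqrt{\varepsilon_L}+\frac{L^d}N\Big).$$
Dominated convergence gives $\varepsilon_L\to0$, so $\gamma_N\to0$. If $\sum_r|r|_1\,\omega(r)<\infty$, then $\gamma_N=O(N^{-1/(2d+1)})$.

**Theorem 2.4.** *Under these assumptions, the following are equivalent for $z>0$.*

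1. *$z<R$.*
2. *The expansions of all correlation functions converge absolutely at some constant activity larger than $z$.*
3. *There are $N\in\mathbb N$ and $t>0$ such that*
$$z\,e^{\gamma_N(1+\sigma_N(t))}<t .\tag{2.6}$$

*In particular, $R=\sup_{N,t}\,t\,e^{-\gamma_N(1+\sigma_N(t))}$.*

*Remark 2.3.* The sequence $\gamma_N$ depends only on $d,A,B$ and $\omega$. Since $\sigma_1(t)=t$, the case $N=1$ has the form of the Kotecký–Preiss condition. Letting $N$ vary exhausts the interval $(0,R)$. The theorem does not decide convergence at $z=R$.

### 2.3 Finite volume

In finite volume, stability suffices and the boundary of the domain is included.

**Theorem 2.5.** *Suppose that $H(\mathbf x)\ge-\sum_iB(x_i)$ for a measurable function $B\ge0$, and that $\int e^Bz\,d\lambda<\infty$. Then (ii) holds if and only if*
$$\Xi(\zeta):=\int e^{-H(\mathbf y)}\zeta^{\mathbf y}\,D\mathbf y\ne0$$
*for every measurable $\zeta:\mathbb X\to\mathbb C$ with $|\zeta|\le z$.*

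## 3 Combinatorial and analytic lemmas. Proof of Theorems 2.2, 2.4 and 2.5

### 3.1 Kirkwood–Salsburg equations relative to a reference potential

We identify finite sets of labels with the tuples they index. For functions on such sets, let
$$(a*a')(J)=\sum_{L\subset J}a(L)\,a'(J\setminus L).$$
This product is commutative and associative, and its unit is $\mathbf 1(J)=1_{\{J=\varnothing\}}$. A function with $a(\varnothing)=1$ has a unique inverse, determined by recursion on $|J|$.

Put $E^u(J)=\prod_{\{i,l\}\subset J}e^{-u(x_i,x_l)}$, which is the total weight of all graphs on $J$. Decomposing graphs into components gives
$$E^u(J)=\sum_\pi\prod_{V\in\pi}\varphi^u(V),\qquad E^u(I\cup\cdot)=\psi^u(I;\cdot)*E^u .\tag{3.1}$$

Let $u=u_0+w$ be a sum of complex pair potentials, so that $E^u=E^{u_0}E^w$. Define $\Gamma$ and $\tilde K^s$ by (2.2) and (2.3), with $u_0,w$ in place of $v^{P_j},w_\theta$. Define $\eta$ by
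$$E^w(I\cup J)\,E^{u_0}(J)=\big(\eta(I;\cdot)*E^u\big)(J).\tag{3.2}$$
Then $\eta$ is measurable and symmetric in each group of variables, and $\eta(\varnothing;\cdot)=\mathbf 1$.

**Lemma 3.1.** *For disjoint $I$ and $J$,*
$$\psi^u(I;J)=\sum_{L\subset J}\psi^{u_0}(I;L)\,\eta(I\cup L;J\setminus L).\tag{3.3}$$
*For $s\in I$ and $I'=I\setminus\{s\}$,*
$$\eta(I;J)=\prod_{i\in I'}e^{-w(x_s,x_i)}\sum_{L\subset J}\Gamma(x_s;L)\,\eta(I'\cup L;J\setminus L).\tag{3.4}$$

*Proof.* Apply (3.1) to $u_0$, and then use (3.2):
$$\begin{aligned}E^u(I\cup J)&=\sum_{L\subset J}\psi^{u_0}(I;L)\,E^w(I\cup J)\,E^{u_0}(J\setminus L)\\&=\sum_{L\subset J}\psi^{u_0}(I;L)\,\big(\eta(I\cup L;\cdot)*E^u\big)(J\setminus L).\end{aligned}$$
The last expression is the convolution of $E^u$ with the right side of (3.3). Compare with (3.1) and cancel $E^u$.

For (3.4), expand $E^{u_0}(J)$ by (3.1). For each block $V$, write $\prod_{i\in V}e^{-w(x_s,x_i)}$ as one plus a remainder. Collecting the blocks that take the remainder gives
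$$E^{u_0}(J)\prod_{i\in J}e^{-w(x_s,x_i)}=\sum_{L\subset J}\Gamma(x_s;L)\,E^{u_0}(J\setminus L).$$
Multiply by $E^w(I'\cup J)\prod_{i\in I'}e^{-w(x_s,x_i)}$. The left side becomes $E^w(I\cup J)E^{u_0}(J)$. Apply (3.2) on both sides and cancel $E^u$. ∎

We shall use the elementary identity
$$\int\sum_Lh(\mathbf y_L,\mathbf y_{L^c})\,D\mathbf y=\iint h(\mathbf y,\mathbf y')\,D\mathbf y\,D\mathbf y'.\tag{3.5}$$
It holds for non-negative $h$ that is symmetric in each group of variables.

**Proposition 3.2.** *Let $\xi\ge0$ be symmetric and measurable, with $\xi(\varnothing)=1$. Suppose that every non-empty $\mathbf x$ has an index $s$ with $z(x_s)(\tilde K^s\xi)(\mathbf x)\le\xi(\mathbf x)$. Then*
$$\tilde\rho^u(\mathbf x;z)\le\int|\psi^{u_0}(\mathbf x;\mathbf y)|\,\xi(\mathbf x,\mathbf y)\,D\mathbf y .$$

*Proof.* Put
$$S_N(\mathbf x)=\int1_{\{|\mathbf x|+|\mathbf y|\le N\}}\,|\eta(\mathbf x;\mathbf y)|\,z^{\mathbf x}z^{\mathbf y}\,D\mathbf y .$$
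Then $S_N(\varnothing)=1$, and $S_0$ vanishes on non-empty tuples. Each $\eta$ on the right of (3.4) has one argument fewer than the one on the left. By (3.5),
$$S_{N+1}(\mathbf x)\le z(x_s)\,(\tilde K^sS_N)(\mathbf x)$$
for every index $s$. Since $\tilde K^s$ is monotone, induction gives $S_N\le\xi$ for all $N$. Let $N\to\infty$, and apply (3.3) and (3.5). ∎

### 3.2 Interpolation. Proof of Theorem 2.2(a)

Fix a resolution and a function $b$ as in (i), and put $z_\theta=ze^{b_\theta}$.

**Lemma 3.3.** *For all $\mathbf x$ and $\mathbf y$,*
$$|\psi(\mathbf x;\mathbf y)|\,z^{\mathbf x}z^{\mathbf y}\le\int_T|\psi^{u_\theta}(\mathbf x;\mathbf y)|\,z_\theta^{\mathbf x}z_\theta^{\mathbf y}\,d\theta .$$

*Proof.* Fix the points, and let $\Phi(\tau)$ be the value of $\psi^u(\mathbf x;\mathbf y)$ for $u=v^+-G(\tau)v^-$. It is a polynomial in finitely many functions $e^{-v^+}e^{G(\tau)v^-}$. These functions are holomorphic in the unit disc. They are bounded because $v^-$ is finite and $\operatorname{Re}G(\tau)$ is a convex combination of the $g_j$. Moreover $\Phi(0)=\psi(\mathbf x;\mathbf y)$, which we may assume is non-zero.

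Jensen's inequality for bounded holomorphic functions gives
$$\log|\psi(\mathbf x;\mathbf y)|\le\int_T\log|\psi^{u_\theta}(\mathbf x;\mathbf y)|\,d\theta .$$
Add to the right side the non-negative number $\int_T\big(\sum_ib_\theta(x_i)+\sum_ib_\theta(y_i)\big)d\theta$. Exponentiate, use the convexity of the exponential function, and multiply by $z^{\mathbf x}z^{\mathbf y}$. ∎

*Proof of Theorem 2.2(a).* Lemma 3.3 and Tonelli's theorem give
$$\tilde\rho(\mathbf x;z)\le\int_T\tilde\rho^{u_\theta}(\mathbf x;z_\theta)\,d\theta .$$
For $\theta\in T_j$, inequality (2.4) is the hypothesis of Proposition 3.2 for the splitting $u_\theta=v^{P_j}+w_\theta$ and the activity $z_\theta$. The integral is therefore at most $M(\mathbf x)$. ∎

### 3.3 Construction of cells. Proof of Theorem 2.2(b)

Fix $m\in\mathbb N$. Since $\omega$ has finite row sums, we can choose finite sets $\mathcal Q_1\subset\mathcal Q_2\subset\cdots$ that exhaust $\mathcal Q$ and satisfy
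$$\sum_{\Delta\in\mathcal Q_i}\ \sum_{\Delta'\notin\mathcal Q_{i+1}}\omega(\Delta,\Delta')\le\frac{2^{-i}}m .$$
Let $\ell(\Delta)=\min\{i:\Delta\in\mathcal Q_i\}$. For $1\le j\le m$, let the cells of $P_j$ be the unions of those $\Delta$ that share a value of $\lfloor(\ell(\Delta)+j)/m\rfloor$. These unions are finite.

If $|\ell(\Delta)-\ell(\Delta')|\le1$, then $q(\Delta,\Delta')\le1/m$. All other unordered pairs together have $\omega$-weight at most $1/m$. Hence $\kappa\le(C+1)/m$.

Take $\hat z=z$, $\chi=\sup_x\tilde\rho(x;z)$ and $\varepsilon=(C+1)/(2Am)$. By (2.1), $\tilde\rho^{P_j}(x;z)\le\chi$ and
$$\tilde\rho^{P_j}(\mathbf x;z)\le\max_\pi\prod_{V\in\pi}\tilde\rho(\mathbf x_V;z)<\infty,$$
where $\pi$ ranges over the set partitions of the index set of $\mathbf x$. The same bounds hold for the empty cell system.

Given $t<1$, choose $m$ so large that $\varepsilon<1$ and $t\,e^{\sqrt\varepsilon(2B+D\chi)}\le1$. Corollary 2.3 gives (i) for $tz$. The last display bounds $M$ independently of $t$. ∎

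### 3.4 The convolution algebra. Proof of Theorems 2.4 and 2.5

For a symmetric measurable function $a$ on tuples, put $\|a\|_z=\int|a(\mathbf y)|\,z^{\mathbf y}D\mathbf y$. By (3.5), this norm is submultiplicative for $*$. We call the length of a tuple its *degree*. Write $E=e^{-H}$ and $E_{\mathbf x}=E(\mathbf x,\cdot)$, and set $\varphi(\varnothing)=0$. Then (3.1) reads
$$E=\exp_*\varphi,\qquad E_{\mathbf x}=\psi(\mathbf x;\cdot)*E .$$

The next lemma controls the whole expansion in a cell by finitely many coefficients.

**Lemma 3.4.** *In the setting of Section 2.2, let $\lambda(\Lambda)<\infty$ and $t>0$. Put $\sigma=\sigma_N(t)$ and $U=\lambda(\Lambda)(1+e^B)\sigma$. Let $\hat z=te^{-\delta}$, where $\delta N\ge2U+B+2$. Then $\tilde\rho(\mathbf x;\hat z1_\Lambda)<\infty$ for all $\mathbf x$, and $\tilde\rho(x;\hat z1_\Lambda)\le2\sigma$ for all $x$.*

*Proof.* Abbreviate $\|\cdot\|_{t1_\Lambda}$ to $\|\cdot\|_t$, and similarly for $\hat z$. Let $\varphi_{\le N}$ be the part of $\varphi$ of degree at most $N$, and put $p=\exp_*(-\varphi_{\le N})$. Then
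$$\|p\|_t\le\exp\|\varphi_{\le N}\|_t\le e^{\lambda(\Lambda)\sigma}.$$
Stability gives $\|E_{\mathbf x}\|_t\le\exp\big(B|\mathbf x|+\lambda(\Lambda)e^Bt\big)$. Since $t\le\sigma$, it follows that
$$\|E_{\mathbf x}*p\|_t\le e^{B|\mathbf x|+U},$$
also for $\mathbf x=\varnothing$.

Now $E*p=\exp_*(\varphi-\varphi_{\le N})=\mathbf 1-r$, where $r$ vanishes in degrees at most $N$. Hence $\|r\|_t\le e^U$ and $\|r\|_{\hat z}\le e^{U-\delta N}\le\frac12$. Therefore
$$\psi(\mathbf x;\cdot)=E_{\mathbf x}*p+E_{\mathbf x}*p*\sum_{i\ge1}r^{*i}$$
has finite $\hat z$-norm. This proves the first assertion.

For a single point $x$, the part of $\psi(x;\cdot)$ of degree at least $N$ has $\hat z$-norm at most
$$e^{B+U-\delta N}+2e^{B+2U-\delta N}\le3e^{-2}<1 .$$
The lower degrees contribute at most $\sigma_N(\hat z)\le\sigma$ to $\tilde\rho(x;\hat z1_\Lambda)$. The total is at most $\sigma+\hat z\le2\sigma$. ∎

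*Proof of Theorem 2.4.* Statement 2 clearly implies statement 1. If $z<t<R$, then $\sigma_N(t)$ is bounded in $N$ while $\gamma_N\to0$. So statement 1 implies statement 3.

Assume statement 3, put $\sigma=\sigma_N(t)$, and choose $z'>z$ with $z'e^{\gamma_N(1+\sigma)}\le t$. Let $L$ attain the minimum in the definition of $\gamma_N$. For $1\le j\le L$, let $P_j$ consist of the cubes
$$j(1,\dots,1)+Ln+[0,L)^d,\qquad n\in\mathbb Z^d .$$
At most $|r_i-r'_i|$ of these partitions separate $\Delta_r$ from $\Delta_{r'}$ in direction $i$. Thus $q(\Delta_r,\Delta_{r'})\le\min(1,|r-r'|_1/L)$, and $\kappa\le2A\varepsilon_L$.

Set
$$\delta=\frac{2L^d(1+e^B)\sigma+B+2}{N},\qquad \hat z=te^{-\delta}.$$
By Lemma 3.4 and (2.1), the hypotheses of Corollary 2.3 on $\hat z$ hold with $\chi=2\sigma$. Each of $2(1+e^B)$, $B+2$, $2B$ and $2D$ is at most $6e^{2B}(C+2A+1)$. Hence
$$\delta+\sqrt{\varepsilon_L}\,(2B+2D\sigma)\le\gamma_N(1+\sigma).$$
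So (2.5) holds for $z'$, and Theorem 2.2(a) gives statement 2. ∎

*Proof of Theorem 2.5.* The argument follows Gelfand's proof of Wiener's lemma. Let $\mathcal A$ be the commutative unital Banach algebra of symmetric functions with $\|a\|_z<\infty$, modulo functions of norm zero. By stability, $E$ and all $E_{\mathbf x}$ lie in $\mathcal A$. Each measurable $\zeta$ with $|\zeta|\le z$ defines a character $\Theta_\zeta(a)=\int a(\mathbf y)\zeta^{\mathbf y}D\mathbf y$, and $\Theta_\zeta(E)=\Xi(\zeta)$.

Every character has this form. Its restriction to degree one is a functional of norm at most one on $L^1(z\,d\lambda)$, so it agrees there with some $\Theta_\zeta$. Convolutions of degree-one elements are the symmetrized tensor products. Together with $\mathbf 1$, they span a dense subspace of $\mathcal A$.

If $\Xi$ has no zero, then no character vanishes on $E$, so $E$ is invertible in $\mathcal A$. By induction on the degree, its inverse in $\mathcal A$ agrees almost everywhere with its pointwise convolution inverse. Hence $\psi(\mathbf x;\cdot)=E_{\mathbf x}*E^{-1}$ lies in $\mathcal A$ for every $\mathbf x$, which gives (ii).

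Conversely, suppose that (ii) holds and $\Xi(\zeta)=0$. Whenever $z^{\mathbf x}>0$ we have $\psi(\mathbf x;\cdot)\in\mathcal A$, and therefore
$$\Theta_\zeta(E_{\mathbf x})=\Theta_\zeta(\psi(\mathbf x;\cdot))\,\Xi(\zeta)=0 .$$
Stability justifies the binomial expansion
$$1=\Xi(\zeta-\zeta)=\int(-\zeta)^{\mathbf x}\,\Theta_\zeta(E_{\mathbf x})\,D\mathbf x .$$
The right side is zero, a contradiction. ∎

## 4 Application to concrete models

### 4.1 The Lennard-Jones gas and lattice gases

The potential $v(x)=\beta(|x|^{-12}-|x|^{-6})$ on $\mathbb R^3$, with $v(0)=\infty$, is superstable for every $\beta>0$ [16]. It has $\omega(r)=O(|r|^{-6})$. Theorem 2.4 therefore characterizes its radius $R(\beta)$ at every temperature, with $\gamma_N=O(N^{-1/7})$.

The constants $A,B,\omega$ can be chosen uniformly for $\beta$ in a compact subset of $(0,\infty)$, and each $\alpha_k$ is continuous in $\beta$ by dominated convergence. So $R(\beta)$ is locally a supremum of continuous functions. It follows that $\{(\beta,z):0<z<R(\beta)\}$ is open.

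Next let $\mathbb X$ be countable with counting measure. Suppose that $v(x,x)=\infty$ and $C=\sup_x\sum_yF(x,y)<\infty$. Then Definition 2.1 holds with $\mathcal Q$ the partition into points, $\omega=F$, $A=1$ and $B=1+C/2$. Theorem 2.2 applies to all such lattice gases, whatever their geometry and the signs of their couplings.

### 4.2 A dimerizing gas on $\mathbb R$

We use the tree-graph bound of [14] (see also [20, Theorem 1]). If $H(\mathbf x)\ge-B_0|\mathbf x|$ for all $\mathbf x$, then
$$|\varphi(\mathbf x)|\le e^{B_0|\mathbf x|}\sum_{\text{trees}}\ \prod_{\text{edges}}\big(1-e^{-|v|}\big).$$
Put $\hat C=\sup_x\int(1-e^{-|v(x,y)|})\,\lambda(dy)$. Cayley's formula then gives
$$\sup_x\tilde\rho(x;t)<\infty\qquad\text{for }\ t<\frac{1}{e^{B_0+1}\hat C}.\tag{4.1}$$

For $J>0$, define a potential on $\mathbb R$ by
$$v(x)=\begin{cases}\infty,&|x|<1\ \text{ or }\ 2\le|x|\le2.2,\\-J,&1\le|x|\le1.1,\\0,&\text{otherwise.}\end{cases}$$
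In a configuration of finite energy, each particle attracts at most one other, so we may take $B_0=J/2$. The hard core makes $v$ superstable, and $\hat C\le2.6$. By (4.1) and Theorem 2.4, all expansions converge absolutely for $z<e^{-J/2}/8$, and (2.6) can be satisfied throughout this range.

Now suppose that the condition of [9] holds at $z>0$, for any selection rule. Its one-point inequality implies
$$\xi(x)\ge z+z\int|e^{-v(x-y)}-1|\,\xi(y)\,dy .$$
Taking the infimum over $x$ gives $z\int|e^{-v}-1|\,dx<1$, and hence $z<5e^{-J}$. That condition thus misses the radius of convergence by a factor of at least $e^{J/2}/40$.

### 4.3 Attractive lattice gases on regular graphs

Theorem 2.2 holds in every geometry, but the sequence $\gamma_N$ in Theorem 2.4 must depend on the geometry. To see this, take a 4-regular graph. Put $v(x,x)=\infty$, $v=-J$ on edges, and $v=0$ otherwise, where $e^J>15$. The constants $A,B,C$ of Section 4.1 are the same for all such graphs.

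On the infinite 4-regular tree we may take $B_0=J$, and $\hat C\le5$. By (4.1), the partial sums $\sigma_N(t)$ of $\tilde\rho(x;t)$ are bounded at $t=e^{-J}/15$. For $z=e^{-2J}<t$ and any sequence $\gamma_N\to0$, inequality (2.6) therefore holds for large $N$.

Fix such an $N$, and take a finite 4-regular graph with $n$ vertices and girth greater than $2N$. It has the same $\sigma_N$ as the tree, so (2.6) holds for it too. Its partition function at constant activity is a polynomial of degree $n$, with constant term $1$ and leading coefficient $e^{2Jn}$. This polynomial has a zero of modulus at most $e^{-2J}$, so (ii) fails at $z$ by Theorem 2.5. Hence no sequence $\gamma_N\to0$ makes (2.6) sufficient on all 4-regular graphs.
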